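\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{cnv}{Conventions}
\theoremstyle{remark}
\newtheorem*{rmk}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\famS}{\mathcal{S}}
\newcommand{\calB}{\mathcal{B}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Der}{Der}

\title{A direct proof of the classification of pro-$p$ PD$^2$ pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Wilkes's classification of pro-$p$ Poincar\'e duality
pairs of dimension two. One approximation argument, using commutators twisted
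by the orientation character, covers every prime and every number of boundary
components. The classification of Demushkin groups is not assumed; their normal
forms are recovered as a special case.
\end{abstract}

\section*{Introduction}

The fundamental group of a compact surface with boundary has a free basis which
contains all the boundary curves but one, and in which the last curve is a
standard word. Wilkes \cite[Theorem 3.3]{Wil17} proved the corresponding
statement for pro-$p$ PD$^2$ pairs, and made it the foundation of his pro-$p$
curve complex.

His proof, the only one we know of, rests on the classification of Demushkin
groups by Demushkin, Serre and Labute \cite{Dem61,Dem63,Ser63,Lab67}. The
boundary components are capped off one at a time, the last requiring a
comparison of chain complexes, and the Demushkin classification supplies a
first approximation to the boundary word. This is improved along the lower
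central $q$-series by means of a Lie algebra result of Labute. For $q=2$ there
is a separate iteration, which leaves unwanted powers behind, and the Demushkin
classification is applied again to remove them.

In this paper we prove the theorem (Theorem \ref{Main}) without capping off, Lie
algebras or any result on Demushkin groups. Apart from elementary facts about
pro-$p$ groups and bilinear forms, we assume only the general properties of
relative cohomology stated in Section \ref{secPairs}. The idea is to let the
orientation character $\chi$ choose the filtration. We first arrange, by linear
algebra, that $\chi$ has exactly the right values on the basis. We then measure
the error in the boundary word by subgroups generated by twisted commutators
$t^{-\chi(g)}t^g$. At each stage the whole error can be removed by an explicit
substitution, even for $p=2$. Section \ref{secRec} turns Poincar\'e duality into
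conditions on the boundary word, and Section \ref{secClass} carries out the
classification.

Several ingredients come from earlier work. Successive approximation, the
bilinear form of a relator, and the detection of the orientation character by
crossed homomorphisms belong to the classical theory; see \cite{Ser63,Lab67}.
Wilkes already absorbs commutators by conjugating the peripheral generators.
Twisted commutators were studied by Efrat and Quadrelli \cite{EQ19}, who compare
the subgroup they generate (for $t\in\ker\chi$) with the common zero set of the
crossed homomorphisms. Step 3 of Proposition \ref{First} is a variant of that
comparison. What we add is the filtration \eqref{eqFilt} and its use in
Propositions \ref{First} and \ref{Next}.

\begin{cnv}
The following notation is in force throughout.
\begin{itemize}
\item $G$ is a free pro-$p$ group of finite rank, $\Phi=G^p[G,G]$ and
$V=\Hom(G,\F_p)$. Subgroups are closed and maps are continuous. Recall that the
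bases of $G$ are the lifts of the bases of $G/\Phi$. For $z$ in a given basis,
$z^\ast$ is the corresponding member of the dual basis of $V$.
\item We write $x^y=y^{-1}xy$, $[x,y]=x^{-1}x^y$ and $p^\infty=0$.
\item A \emph{character} is a homomorphism $G\to\Z_p^\times$. Its values lie in
$1+p\Z_p$.
\item For $1\leq f\leq\infty$ and $p^f\neq2$ put $\U_p^{(f)}=1+p^f\Z_p$. For
$2\leq f\leq\infty$, the group $\U_2^{[f]}$ is generated by $-1+2^f$, or
equivalently by $-1-2^f$.
\item Left modules are made into right modules by $ag=g^{-1}a$. Cohomology has
coefficients in $\F_p$ unless others are shown.
\end{itemize}
\end{cnv}

\section{Preliminaries}

\subsection{PD$^2$ pairs}\label{secPairs}

Let $\famS=\{S_0,\dots,S_b\}$ be a family of subgroups of $G$, and let $\Delta$
be the kernel of the augmentation $\bigoplus_j\Z_p[\![G/S_j]\!]\to\Z_p$. For a
finite $p$-primary module $A$ one sets
$H^{k+1}(G,\famS;A)=\Ext^k_G(\Delta,A)$ and $H^0(G,\famS;A)=0$.

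\begin{defn}\label{DefPD}
We call $(G,\famS)$ a \emph{PD$^2$ pair} if the groups $H^k(G,\famS)$ are
finite, $H^2(G,\famS)\cong\F_p$, and all the cup products
$H^k(G,\famS)\times H^{2-k}(G)\to H^2(G,\famS)$ are non-degenerate.
\end{defn}

We use the following general facts, for which see
\cite[Sections 2, 3 and 5]{Wil19}.
\begin{itemize}
\item[(R1)] There is a long exact sequence
\[\cdots\to H^k(G,\famS;A)\to H^k(G,A)\to\bigoplus_jH^k(S_j,A)
\xrightarrow{\ \partial\ }H^{k+1}(G,\famS;A)\to\cdots\]
\item[(R2)] Cup products commute with connecting maps up to sign. We need two
instances. First, $\partial(a)\smile\beta=\pm\partial(a\smile\beta|_{S_j})$ for
$a\in H^0(S_j)$ and $\beta\in V$. Second, if $\delta$ denotes the connecting
maps of an extension $0\to\F_p\to E\to\F_p\to0$ of $\F_p[G]$-modules, then
$\delta(a)=\pm a\smile\delta(1)$ for $a\in H^1(G,\famS)$ and $1\in H^0(G)$.
\item[(R3)] A PD$^2$ pair has an \emph{orientation character} $\chi$, and
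$H^2(G,\famS;A)\cong H_0(G,\Z_p(\chi)\otimes A)$ for every finite $p$-primary
$A$. Here $\Z_p(\chi)$ is $\Z_p$ with left action $\chi$.
\item[(R4)] Replacing the $S_j$ by conjugates affects neither the property of
being a PD$^2$ pair nor the orientation character.
\end{itemize}

\subsection{Derivations}

A \emph{derivation} into a pro-$p$ right module $A$ is a map $D\colon G\to A$
with $D(gh)=D(g)h+D(h)$. Derivations correspond to splittings of
$G\ltimes A\to G$, so their values on a basis may be prescribed freely. They
form a group $\Der(G,A)$, and for finite $A$ they represent the classes in
$H^1(G,A)$.

For a character $\theta$, a \emph{$\theta$-derivation} is a derivation into
$\Z_p$ with right action $\theta$; thus $D(gh)=D(g)\theta(h)+D(h)$. The
reductions of these modulo $p$ are exactly the elements of $V$. For integers
$k\geq0$ we have
\begin{equation}\label{eqD}
D(g^k)=\sum_{i=0}^{k-1}\theta(g)^iD(g),\qquad
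D([g,h])=(\theta(h)-1)D(g)-(\theta(g)-1)D(h),
\end{equation}
the second formula coming from $gh=hg[g,h]$. On $\ker\theta$ the map $D$ is a
homomorphism and satisfies $D(t^g)=\theta(g)D(t)$. For $z$ in a given basis, let
$D_z$ be the $\theta$-derivation which is $1$ on $z$ and $0$ on the other basis
elements. Every $\theta$-derivation is then $D=\sum_zD(z)D_z$.

\subsection{The bilinear form of a word}

For $\beta\in V$ let $E_\beta$ be $\F_p^2$ with the action
$(a,c)g=(a,c+a\beta(g))$. A derivation into $E_\beta$ is a pair
$(\alpha,\gamma)$ with $\alpha\in V$ and
\[\gamma(gh)=\gamma(g)+\gamma(h)+\alpha(g)\beta(h).\]
Every $\alpha$ occurs, and it determines $\gamma$ up to an element of $V$. For
$u\in\Phi$ we may therefore define $B_u(\alpha,\beta)=\gamma(u)$. The displayed
rule gives $B_{uu'}=B_u+B_{u'}$ and
\begin{equation}\label{eqB}
B_{g^p}(\alpha,\beta)=\tbinom p2\alpha(g)\beta(g),\qquad
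B_{[g,h]}(\alpha,\beta)=\alpha(g)\beta(h)-\alpha(h)\beta(g).
\end{equation}
Since $p$th powers and commutators generate $\Phi$, each $B_u$ is a
skew-symmetric bilinear form on $V$, and $B_{u^g}=B_u$. For odd $p$ the form is
alternating. For $p=2$ we have an analogue of Wu's formula for a surface.

\begin{lem}\label{Wu}
Let $p=2$, let $\theta$ be a character, and define $\omega\in V$ by
$\theta\equiv1+2\omega\pmod4$. Let $D$ be a $\theta$-derivation with reduction
$\alpha\in V$. If $u\in\Phi$ and $D(u)=0$, then
$B_u(\alpha,\alpha)=B_u(\alpha,\omega)$.
\end{lem}

\begin{proof}
By \eqref{eqD} and \eqref{eqB}, the congruence
$D(u)\equiv2B_u(\alpha,\alpha+\omega)\pmod4$ holds when $u$ is a square or a
commutator. Both sides are additive on $\Phi$ modulo $4$, because
$\theta\equiv1\pmod4$ there. So it holds for all $u\in\Phi$.
\end{proof}

\section{Recognising PD$^2$ pairs}\label{secRec}

For the rest of the paper $G$ has rank $n+b\geq1$, where $n,b\geq0$, the
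subgroups $S_0,\dots,S_b$ are procyclic, and $s_0$ is a fixed generator of
$S_0$. Put
\[W=\{\alpha\in V:\alpha(S_1)=\dots=\alpha(S_b)=0\}.\]
Call generators $s_1,\dots,s_b$ of $S_1,\dots,S_b$ \emph{adapted} if they are
linearly independent in $G/\Phi$ and
\[s_0=v\,s_1\cdots s_b\quad\text{with }v\in\Phi.\]
In that case $\dim W=n$, and the elements of $W$ vanish on $S_0$ too.

\begin{prop}\label{Rec}
Every PD$^2$ pair $(G,\famS)$ has adapted generators. Given any adapted
generators, $(G,\famS)$ is a PD$^2$ pair if and only if $B_v$ is non-degenerate
on $W$.
\end{prop}

\begin{proof}
Suppose that $(G,\famS)$ is a PD$^2$ pair. We claim that
$\partial\colon H^1(S_j)\to H^2(G,\famS)$ is non-zero for each $j$. If $b=0$ it
is onto, since $H^2(G)=0$. If $b\geq1$, then $1\in H^0(S_j)$ is not in the
diagonal image of $H^0(G)$, so $\partial(1)\neq0$. Hence there is $\beta\in V$
with $0\neq\partial(1)\smile\beta=\pm\partial(\beta|_{S_j})$, proving the claim.

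In particular every $S_j$ is non-trivial. Choose generators $t_j$ of the $S_j$,
with $t_0=s_0$. By (R1) and the claim, the image of $V\to\F_p^{b+1}$,
$\beta\mapsto(\beta(t_j))_j$, is a hyperplane $a_0=c_1a_1+\dots+c_ba_b$, where
the $c_j$ are integers prime to $p$. The generators $s_j=t_j^{c_j}$ are then
adapted.

Now let adapted generators be given. We may assume $s_0\neq1$, since otherwise
$b=0$, $W\neq0$ and $v=1$, and both conditions fail. Thus every $S_j$ is
isomorphic to $\Z_p$, and evaluation at $s_j$ identifies $H^1(S_j,A)$ with
$A/A(s_j-1)$. By (R1), $H^k(G,\famS;A)=0$ for $k\geq3$, and $H^2(G,\famS;A)$ is
the cokernel of
\[\Der(G,A)\longrightarrow\bigoplus_{j=0}^bA/A(s_j-1),\qquad
D\mapsto(D(s_j))_j.\]
As $s_1,\dots,s_b$ belong to a basis, $D(s_1),\dots,D(s_b)$ are arbitrary. Hence
$H^2(G,\famS;A)\cong A/A_0$, where
\begin{equation}\label{eqA}
A_0=A(s_0-1)+\{D(s_0):D\in\Der(G,A),\ D(s_j)\in A(s_j-1)\text{ for }
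1\leq j\leq b\}.
\end{equation}

Taking $A=\F_p$ gives $H^2(G,\famS)\cong\F_p$. Also (R1) gives
$\dim H^1(G,\famS)=b+\dim W=\dim V$. The pairings of Definition \ref{DefPD} with
$k\neq1$ are trivially non-degenerate. So $(G,\famS)$ is a PD$^2$ pair exactly
when $H^1(G,\famS)\smile\beta\neq0$ for all non-zero $\beta\in V$.

Now take $A=E_\beta$. This extension of $\F_p$ by $\F_p$ has
$\delta(1)=\pm\beta$, so (R2) gives an exact sequence
\[H^1(G,\famS)\xrightarrow{\ \smile\beta\ }H^2(G,\famS)\to
H^2(G,\famS;E_\beta)\to H^2(G,\famS)\to0.\]
Counting dimensions, the first map is non-zero if and only if $A_0\neq0$. If
$\beta\notin W$, say $\beta(s_j)\neq0$ with $j\geq1$, then
$A(s_j-1)=0\times\F_p$, and the derivation $(0,s_j^\ast)$ shows that
$(0,1)\in A_0$. If $\beta\in W$, then $s_0,\dots,s_b$ act trivially on $A$, and
\[A_0=\{D(v):D(s_1)=\dots=D(s_b)=0\}=\{(0,B_v(\alpha,\beta)):\alpha\in W\}.\]
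Therefore $A_0\neq0$ for all $\beta\neq0$ precisely when $B_v$ is non-degenerate
on $W$.
\end{proof}

\begin{prop}\label{Char}
Let $(G,\famS)$ be a PD$^2$ pair with orientation character $\chi$. Then $\chi$
is trivial on $S_0,\dots,S_b$, and there are adapted generators such that
$D(s_0)=D(s_1)+\dots+D(s_b)$ for every $\chi$-derivation $D$.
\end{prop}

\begin{proof}
Extend some adapted generators to a basis $x_1,\dots,x_n,s_1,\dots,s_b$, and put
$\lambda_j=D_{s_j}(s_0)$. Modulo $p$ we have $\lambda_j\equiv s_j^\ast(s_0)=1$.
Let $A=\Z/p^m$ with right action $\chi$. Then $\Z_p(\chi)\otimes A$ is a trivial
module, so $H^2(G,\famS;A)$ has order $p^m$ by (R3), and $A_0=0$. But by
\eqref{eqA}, $A_0$ contains the reductions of
\[\chi(s_0)-1,\qquad D_{x_i}(s_0),\qquad(\chi(s_j)-1)\lambda_j.\]
As $m$ is arbitrary, all these vanish. Hence $\chi(s_j)=1$ for $0\leq j\leq b$,
and every $\chi$-derivation satisfies
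$D(s_0)=\sum_{j\geq1}\lambda_jD(s_j)=\sum_{j\geq1}D(s_j^{\lambda_j})$. The
generators $s_j^{\lambda_j}$ are still adapted.
\end{proof}

\section{Classification}\label{secClass}

We keep the terminology of \cite{Wil17}, and in addition record the values of
the character.

\begin{defn}
A basis $\calB=(x_1,\dots,x_n,s_1,\dots,s_b)$ of $G$ is in \emph{standard form}
if each $s_j$ generates a conjugate of $S_j$.
\end{defn}

\begin{defn}\label{DefWord}
For a character $\chi$, the \emph{standard word} is
$r_1(n,b,\chi;\calB)=w\,s_1\cdots s_b$, where $w$ is determined by $n$ and
$\im\chi$ as follows.
\begin{center}\small
\renewcommand{\arraystretch}{1.4}
\begin{tabular}{cllll}
Type&$n$&$\im\chi$&$w$&Values\\ \hline
I&even&$\U_p^{(f)}$&$x_1^{p^f}[x_1,x_2]\cdots[x_{n-1},x_n]$
 &$x_2\mapsto1-p^f$\\
II&even&$\U_2^{[f]}$&$x_1^{2+2^f}[x_1,x_2]\cdots[x_{n-1},x_n]$
 &$x_2\mapsto-1-2^f$\\
III&even&$\{\pm1\}\times\U_2^{(f)}$
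 &$x_1^2[x_1,x_2]x_3^{2^f}[x_3,x_4]\cdots[x_{n-1},x_n]$
 &$x_2\mapsto-1$, $x_4\mapsto1-2^f$\\
IV&odd&$\{\pm1\}\times\U_2^{(f)}$
 &$x_1^2x_2^{2^f}[x_2,x_3]\cdots[x_{n-1},x_n]$
 &$x_1\mapsto-1$, $x_3\mapsto1-2^f$
\end{tabular}
\end{center}
Here $1\leq f\leq\infty$ and $p^f\neq2$, and $p=2$ in types II--IV. A row
applies only if the letters to which it assigns a value other than $1$ exist.
Types II and III coincide when $f=\infty$. If no row applies, the word is
undefined.

A standard form basis is \emph{$\chi$-standard} if the word is defined and
$\chi$ takes the values in the last column, with value $1$ on all other basis
elements.
\end{defn}

\begin{theorem}[Wilkes]\label{Main}
Let $G$ be a free pro-$p$ group of rank $n+b\geq1$, where $n,b\geq0$. Let
$\famS=\{S_0,\dots,S_b\}$ be a family of procyclic subgroups, let $s_0$ be any
generator of $S_0$, and let $\chi$ be a character. The following are equivalent.
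\begin{itemize}
\item[(a)] $(G,\famS)$ is a PD$^2$ pair with orientation character $\chi$.
\item[(b)] There is a $\chi$-standard basis $\calB$ with
$s_0=r_1(n,b,\chi;\calB)$.
\end{itemize}
\end{theorem}

\begin{rmk}
The statement in \cite{Wil17} does not list the values of $\chi$. The word
depends on $\chi$ only through its image, so the word alone can determine no
more than $\im\chi$. In each row the listed values generate the listed image.
Thus Theorem \ref{Main} also shows that $s_0=r_1(n,b,\chi;\calB)$, for
\emph{any} standard form basis $\calB$, gives a PD$^2$ pair whose orientation
character has image $\im\chi$.
\end{rmk}

In all four types, $w$ is a product of \emph{blocks} in disjoint sets of
letters. There are just two kinds of block. The next table shows the values
which Definition \ref{DefWord} assigns to their letters, and the matrices of
their forms, as given by \eqref{eqB}.
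\begin{equation}\label{eqBlocks}
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|l|c}
\text{Block}&\text{Values}&\text{Matrix}\\ \hline
x^a[x,y]\quad(p\mid a)&x\mapsto1,\ y\mapsto1-a&
 \left(\begin{smallmatrix}\epsilon&1\\-1&0\end{smallmatrix}\right)\\
x^2\quad(p=2)&x\mapsto-1&(1)
\end{array}
\end{equation}
Here $\epsilon=1$ if $p=2$ and $a\equiv2\pmod4$, and $\epsilon=0$ otherwise.

\begin{lem}\label{Values}
A character $\theta$ takes the listed values on $x_1,\dots,x_n$ if and only if
every $\theta$-derivation vanishes on $w$.
\end{lem}

\begin{proof}
We have $D_{s_j}(w)=0$, while $D_{x_i}(w)$ is a unit times the value of
$D_{x_i}$ on the block containing $x_i$. By \eqref{eqD}, $D_x(x^2)=1+\theta(x)$
and $D_y(x^a[x,y])=1-\theta(x)$. When the latter vanishes,
$D_x(x^a[x,y])=a+\theta(y)-1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}, (b) implies (a)]
By (R4) we may assume that $s_j$ generates $S_j$. These generators are adapted,
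with $v=w$. The matrices in \eqref{eqBlocks} are invertible, so $(G,\famS)$ is a
PD$^2$ pair by Proposition \ref{Rec}. Let $\theta$ be its orientation character.
By Proposition \ref{Char}, $\theta(s_j)=1$, and the $\theta$-derivations
$D_{x_i}$ vanish on $s_0$ because they vanish on $S_1,\dots,S_b$. Hence they
vanish on $w$, as do the $D_{s_j}$. Lemma \ref{Values} gives $\theta=\chi$.
\end{proof}

From here on assume (a). For $t\in\ker\chi$ and $g\in G$ define the
\emph{twisted commutator}
\[\{t,g\}=t^{-\chi(g)}t^g=t^{1-\chi(g)}[t,g],\]
which is just $[t,g]$ if $\chi(g)=1$. Define normal subgroups of $G$ by
\begin{equation}\label{eqFilt}
N_1=\Phi\cap\ker\chi,\qquad N_{k+1}=N_k^p[N_k,G],\qquad
M_k=\big\langle\{t,g\}:t\in N_k,\ g\in G\big\rangle.
\end{equation}
Then $M_k\leq N_{k+1}$, and each $g\in G$ acts on $N_k/M_k$ by raising to the
power $\chi(g)$. The \emph{error} of a $\chi$-standard basis $\calB$ is
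$u=r_1(n,b,\chi;\calB)^{-1}s_0$. We shall find such a basis with error in $M_1$,
and then move the error from each $M_k$ into the next.

\begin{prop}\label{First}
There is a $\chi$-standard basis with error in $M_1$.
\end{prop}

\begin{proof}
Take the adapted generators of Proposition \ref{Char}. Then $v\in N_1$, every
$\chi$-derivation vanishes on $v$, and $B=B_v$ is non-degenerate on $W$.

\medskip\noindent\emph{Step 1: choosing the $x_i$.}
Put $\omega=0$ if $p$ is odd, and define $\omega\in V$ by
$\chi\equiv1+2\omega\pmod4$ if $p=2$. The image of $(-1)^\omega\chi$ is some
$\U_p^{(f)}$ with $p^f\neq2$. So we may write
\[\chi(g)=(-1)^{\omega(g)}\kappa^{\mu(g)},\qquad\kappa=1-p^f,\]
where the homomorphism $\mu\colon G\to\Z_p$ is onto if $f<\infty$ and zero if
$f=\infty$. Both $\omega$ and $\mu$ vanish on $\ker\chi$. Thus $\mu(v)=0$, and
$\omega$ and the reduction $\bar\mu$ lie in $W$. Moreover
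\[B(\alpha,\alpha)=B(\alpha,\omega)\quad(\alpha\in W),\qquad
B(\bar\mu,\omega)=B(\bar\mu,\bar\mu)=0.\]
This is clear for odd $p$. For $p=2$ apply Lemma \ref{Wu}, first with
$\theta=\chi$ and then with $\theta=1$ and $D=\mu$.

We select a type, and the first $m\leq2$ vectors of a basis $\xi_1,\dots,\xi_n$
of $W$.
\begin{itemize}
\item If $\omega=0$, take type I and $m=0$.
\item If $\omega\neq0$ and $B(\omega,\omega)=0$, take $m=2$, $\xi_2=\omega$, and
$\xi_1$ with $B(\xi_1,\omega)=1$; then $B(\xi_1,\xi_1)=1$. If $\bar\mu=\omega$,
take type II and change $\kappa$ to $1+2^f$, which multiplies $\mu$ by a unit of
$\Z_2$ and so preserves $\bar\mu$. Otherwise take type III and require also that
$B(\xi_1,\bar\mu)=0$. This is possible since $\bar\mu$ is then zero or
independent of $\omega$.
\item If $B(\omega,\omega)=1$, take type IV, $m=1$ and $\xi_1=\omega$.
\end{itemize}
The span of these vectors is non-degenerate and contains $\omega$. On its
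orthogonal complement in $W$, therefore, $B$ is non-degenerate and alternating.
Except in type II, this complement contains $\bar\mu$. Choose a symplectic basis
$\xi_{m+1},\dots,\xi_n$ of the complement, with $\xi_{m+2}=\bar\mu$ if $\bar\mu$
is a non-zero element of it. In particular $n-m$ is even.

Let $L\cong\Z_p^n$ be the quotient of $G/[G,G]$ by the images of
$S_1,\dots,S_b$. Lift the $\xi_i$ to a basis of $\Hom(L,\Z_p)$, using $\mu$ as
the lift of $\bar\mu$ if $\mu\neq0$. Lift the dual basis of $L$ to
$x_1,\dots,x_n\in G$. Together with the $s_j$, these form a basis of $G$ with
$x_i^\ast=\xi_i$. By construction $\chi=(-1)^\omega\kappa^\mu$ takes the values
listed for the selected type, so it has the listed image and the basis is
$\chi$-standard. Also $B_v=B_w$ on $W$, by \eqref{eqBlocks}. The error $u$ is
conjugate to $w^{-1}v$. Hence $B_u$ vanishes on $W\times W$, and by Lemma
\ref{Values}
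\begin{equation}\label{eqErr}
u\in N_1,\qquad D(u)=0\ \text{ for every $\chi$-derivation }D.
\end{equation}

\medskip\noindent\emph{Step 2: arranging that $B_u=0$ on all of $V$.}
For $g\in G$ consider replacing $s_j$ by
\[(s_j^g)^{1/\chi(g)}=s_jh,\qquad
h=[s_j,g]\,(s_j^g)^{1/\chi(g)-1}\in N_1.\]
The basis stays $\chi$-standard and is unchanged modulo $\Phi$. The error is
multiplied by a conjugate of $h^{-1}$. Since $D(s_j^g)=\chi(g)D(s_j)$ we have
$D(h)=0$, so \eqref{eqErr} persists. The form $B_u$ changes by $-B_{[s_j,g]}$
and a multiple of $B_{s_j^p}$, and the latter affects only a diagonal entry of
its matrix. Taking for $g$ suitable powers of the other basis elements, we clear
all the off-diagonal entries by \eqref{eqB}. Only the entries
$B_u(s_j^\ast,s_j^\ast)$ remain. They vanish for odd $p$. For $p=2$ they equal
$B_u(s_j^\ast,\omega)$ by Lemma \ref{Wu}, and this is zero because $\omega$ is a
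combination of the $x_i^\ast$.

\medskip\noindent\emph{Step 3: the error now lies in $M_1$.}
The character is $1$ on the basis, except on at most one letter $e$ with
$\chi(e)=-1$ (and then $p=2$) and at most one letter $y$ with $\chi(y)$ of
infinite order. Terms involving an absent letter are to be omitted below.
Passing to $G/[G,G]$ shows that $N_1$ is normally generated by the commutators
of basis elements and the $z^p$ for basis elements $z\neq y$. The group
$N_1/M_1$ is abelian and $G$ acts on it by powers. So in this group
\[u=\prod_{z\neq y}z^{pa_z}\prod_{z<z'}[z,z']^{c_{zz'}},\qquad
a_z,c_{zz'}\in\Z_p,\]
where $<$ is the order of the basis. As $B_u=0$, formula \eqref{eqB} shows that
$p$ divides every $c_{zz'}$ and that $a_e$ is even.

In $N_1/M_1$ we have $e^2=(e^2)^e=e^{-2}$, so the factor $e^{2a_e}$ is trivial.
If $\chi(z)=1$, then $z$ centralises $N_1/M_1$, whence
\[[z,z']^p=[z^p,z']=z^{p(\chi(z')-1)}.\]
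Thus every commutator factor involving such a $z$ is a power of $z^p$. With new
exponents,
\[u\equiv[y,e]^c\prod_{\chi(z)=1}z^{pa_z}\pmod{M_1}.\]
Every $\chi$-derivation vanishes on $M_1$. So \eqref{eqErr} and \eqref{eqD} give
$0=D_z(u)=pa_z$ and $0=D_y(u)=-2c$. Hence $u\in M_1$.
\end{proof}

\begin{prop}\label{Next}
Let $k\geq1$ and let $\calB$ be a $\chi$-standard basis with error $u\in M_k$.
Then some $\chi$-standard basis congruent to $\calB$ modulo $N_k$ has error in
$M_{k+1}$.
\end{prop}

\begin{proof}
We calculate modulo $M_{k+1}$. Each $g\in G$ then acts on $N_{k+1}$, and so on
$M_k$, by raising to the power $\chi(g)$. In particular $t\in N_k$ commutes with
$\{t,g\}$. Taking $p$th powers in $t^g=t^{\chi(g)}\{t,g\}$, and using
$t^p\in N_{k+1}$, gives $\{t,g\}^p=1$. Since $\chi\equiv1\pmod p$, it follows
that $M_k$ is central and of exponent dividing $p$. Next,
\[t^{gh}=\big(t^{\chi(g)}\{t,g\}\big)^h=t^{\chi(gh)}\{t,h\}\{t,g\}.\]
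So $g\mapsto\{t,g\}$ is a homomorphism, necessarily trivial on $\Phi$. As
$N_k\leq\Phi\cap\ker\chi$, this shows that $N_k$ is abelian. Consequently
$\{t,g\}$ is multiplicative in $t\in N_k$ as well as in $g$, and we can write
\[u=\prod_{z\in\calB}\{t_z,z\}\qquad\text{with }t_z\in N_k.\]
These factors are central. It is therefore enough to multiply each $s_j$, and
each block of $w$, by the factors belonging to its own letters.
\begin{itemize}
\item For $s=s_j$ take $t=t_s$ and replace $s$ by
$tst^{-1}=s[t^{-1},s]^{-1}=s\{t,s\}$.
\item For a block $x^2$ take $t=t_x$ and replace $x$ by $xt$. As $\chi(x)=-1$,
we get $(xt)^2=x^2t^xt=x^2\{t,x\}$.
\item For a block $x^a[x,y]=x^{a-1}x^y$ replace $x$ by $xt$ and $y$ by $yt'$,
where $t,t'\in N_k$. Put $c=\{t,x\}$. Since $\chi(x)=1$ and $\chi(y)=1-a$, we
have $[t,x]=[t,x^y]=c$ and
\[(xt)^{a-1}=x^{a-1}t^{a-1}c^{\binom{a-1}2},\qquad
(xt)^{yt'}=x^y\,t^{1-a}\{t,y\}\{t',x\}^{-1}.\]
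On multiplying these, moving $t^{a-1}$ past $x^y$ contributes $c^{a-1}$ and the
powers of $t$ cancel. The block becomes
\[x^a[x,y]\cdot\{t,y\}\,c^{\binom a2}\{t',x\}^{-1}.\]
With $t=t_y$ and $t'=t_y^{\binom a2}t_x^{-1}$, the extra factor is
$\{t_y,y\}\{t_x,x\}$.
\end{itemize}
Together these substitutions multiply the standard word by $u$ modulo $M_{k+1}$.
They conjugate the $s_j$, and change each basis element only by an element of
$N_k\leq\Phi\cap\ker\chi$. So the result is again a $\chi$-standard basis.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Main}, (a) implies (b)]
Propositions \ref{First} and \ref{Next} give $\chi$-standard bases $\calB_k$
with error in $M_k$ and with $\calB_{k+1}\equiv\calB_k$ modulo $N_k$. The group
$N_k$ lies in the $k$th term of the lower central $p$-series, so every open
subgroup of $G$ contains $N_k$ and $M_k$ for large $k$. Hence the $\calB_k$
converge to a tuple $\calB$, and the errors converge to $1$. Since
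$\calB\equiv\calB_1$ modulo $N_1$, it is a basis on which $\chi$ takes the
listed values. The generators of conjugates of $S_j$ form a compact set, so
$\calB$ is in standard form. By continuity $s_0=r_1(n,b,\chi;\calB)$.
\end{proof}

\begin{rmk}
Suppose that $r\in\Phi$ is the relator of a Demushkin group. The cup product of
that group is given, up to a non-zero scalar, by $B_r$
\cite[Proposition 3.9.13]{NSW08}, so $B_r$ is non-degenerate. By Proposition
\ref{Rec}, $(G,\{\langle r\rangle\})$ is a PD$^2$ pair. The case $b=0$ of
Theorem \ref{Main} then puts $r$ into one of the normal forms of Demushkin,
Serre and Labute.
\end{rmk}

\end{document}
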